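\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bS}{\mathbf S}
\newcommand{\bp}{\mathbf p}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Fl}{\hat{\mathscr F}^p}
\newcommand{\eps}{\varepsilon}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\modp}{\mathrm{mod}(p)}
\DeclareMathOperator{\spt}{spt}
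\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\op}{op}

\title[Area minimizing hypersurfaces modulo $p$]{Area minimizing hypersurfaces modulo $p$:\\ a multiplicity one proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Lellis, Hirsch, Marchese, Spolaor and Stuvard proved that an $m$-dimensional area minimizing hypersurface $\modp$ which is close to a cone with $(m-1)$-dimensional spine consists of finitely many minimal hypersurfaces with a common $C^{1,\alpha}$ boundary. For odd $p$ this describes all singularities outside an $(m-2)$-rectifiable set of locally finite measure. We give a shorter proof of these results and of the accompanying decay estimate, in the same generality. We write the current as a sum of $p$ currents of multiplicity one with the same boundary. The estimates near the spine then follow from the first variation formula and from Stokes' theorem, applied to forms which add up to zero.
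\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study currents of codimension one which minimize mass modulo a fixed integer $p\ge3$, using the language of \cite[4.2.26]{Fed} and \cite{DLHMS}. Throughout, $\Omega\subset\R^{m+n}$ is open and $\Sigma\subset\R^{m+n}$ is a complete $C^2$ submanifold of dimension $m+1$ without boundary.

\begin{definition}\label{d:min}
An $m$-dimensional integer rectifiable current $T$ in $\Sigma$ is \emph{area minimizing $\modp$} in $\Sigma\cap\Omega$ if $\mathbf M(T)\le \mathbf M(T+W)$ whenever $W$ is an integer rectifiable boundary $\modp$ with compact support in $\Sigma\cap\Omega$.
\end{definition}

Only interior points are considered, so we shrink $\Omega$ and always assume that $\partial T=0$ $\modp$ in $\Omega$. A point of $\spt T\cap\Omega$ is \emph{regular} if near it $T$ is congruent to a constant multiple of an oriented $C^1$ hypersurface of $\Sigma$. The other points of $\spt T\cap \Omega$ form $\sing T$.

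\subsection{Structural results}
The following notion comes from \cite{DLHMSS}.

\begin{definition}\label{d:fb}
$\sing T$ is a \emph{classical free boundary} in an open set $U$ if, for some $\alpha>0$:
\begin{itemize}
\item[(i)] $\sing T\cap U$ is an oriented $(m-1)$-dimensional $C^{1,\alpha}$ submanifold;
\item[(ii)] the regular set in $U$ has finitely many components $M_i$, each an oriented hypersurface which is $C^{1,\alpha}$ up to its oriented boundary $\sing T\cap U$;
\item[(iii)] $T=\sum_i\kappa_i\cur{M_i}$ $\modp$ in $U$, with integers $1\le\kappa_i\le p/2$ such that $\sum_i\kappa_i=p$.
\end{itemize}
We denote by $\mathcal S$ the relatively closed set of singular points which have no such neighborhood.
\end{definition}

We give new proofs of the three main theorems of \cite{DLHMSS}. The first two are these.

\begin{theorem}\label{t:odd}
Let $T$ be as in Definition \ref{d:min}, with $p$ odd. Then $\mathcal S$ is countably $(m-2)$-rectifiable and has locally finite $\Ha^{m-2}$ measure.
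\end{theorem}

\begin{theorem}\label{t:any}
Let $T$ be as in Definition \ref{d:min}, with any $p\ge3$. A singular point $q$ lies outside $\mathcal S$ if and only if some tangent cone at $q$ is not flat and is invariant along an $(m-1)$-dimensional subspace.
\end{theorem}

For $p=3$ this structure was found by Taylor \cite{Tay} when $m=2$, and by Simon \cite{Sim} in every dimension. Simon's method is designed for multiplicity one. For larger $p$ the half-planes of a cone carry multiplicities and may split at smaller scales. We know of two proofs which overcome this. The one in \cite{DLHMSS} extends Simon's method. It uses a Whitney decomposition, local and global algorithms which match graphs with half-planes, Hardt--Simon estimates at points of high density, a no-hole property, and binding functions. The other, due to Minter and Wickramasekera \cite{MW}, obtains the local structure from \cite[Section 16]{Wic}. That section belongs to an induction on the density for stable varifolds, and it too relies on Simon's estimates. See \cite{DLMS} for higher codimension, and \cite{MS} for recent work on flat singular points, which we do not treat.

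\subsection{Uniqueness of tangent cones}
The third theorem is quantitative. The flat distance $\Fl$ is recalled in Section \ref{s:prelim}. As in \cite[Section 2.3]{DLHMSS}, it is understood that $\Sigma\cap\bB_1(q)$ is a single graph over $T_q\Sigma$.

\begin{theorem}\label{t:main}
Let $\bC_0$ be an area minimizing cone $\modp$ with $(m-1)$-dimensional spine. There are $\eta,C>0$, depending only on $m,n,p,\bC_0$, with the following property. Let $T$ be as in Definition \ref{d:min}. Assume that $\bB_1(q)\subset\Omega$, $\spt\bC_0\subset T_q\Sigma$, $\Theta_T(q)\ge p/2$, and
\[
\Fl_{\bB_1}(T_{q,1}-\bC_0)\le\eta,\qquad
\bA+\bE_0:=\sup_{\bB_1(q)}|A_\Sigma|+\int_{\bB_1}\dist^2(\cdot,\spt\bC_0)\,d\|T_{q,1}\|\le\eta .
\]
Then $T$ has a unique tangent cone $\bC$ at $q$, the spine of $\bC$ has dimension $m-1$, and for $0<r\le1$
\begin{align}
\int_{\bB_1}\dist^2(\cdot,\spt\bC)\,d\|T_{q,r}\|&\le C(\bE_0+\bA)\,r^{1/2},\label{e:main1}\\
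\Fl_{\bB_1}(T_{q,r}-\bC)&\le C(\bE_0+\bA)^{1/2}r^{1/4}.\label{e:main2}
\end{align}
Moreover $\Fl_{\bB_1}(\bC-\bC_0)\le C(\bE_0+\bA)^{1/2}$.
\end{theorem}

The statement in \cite{DLHMSS} has the larger quantity $\bA^{1/2}$ in place of $\bA$ on the right hand sides.

\subsection{Plan of the paper and description of the strategy}
Section \ref{s:prelim} lists the facts which we take from the literature. No result of \cite{DLHMSS,MW,Sim,Wic} is among them. In Section \ref{s:sheets} we show that locally
\[
T=T_1+\dots+T_p,\qquad \|T\|=\|T_1\|+\dots+\|T_p\|,\qquad \partial T_1=\dots=\partial T_p .
\]
We call the $T_j$ \emph{sheets}. The sheets of a cone with $(m-1)$-dimensional spine are $p$ half-planes, listed with repetitions. In Section \ref{s:decay} we measure the distance of the $j$-th sheet from the $j$-th half-plane, and state a decay theorem for this excess. Nothing has to be matched, and it is irrelevant whether two half-planes coincide. Section \ref{s:graph} shows that away from the spine each sheet is a single graph.

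Since the sheets have the same boundary, $\sum_jT_j(d\omega_j)=0$ whenever $\sum_j\omega_j=0$. In Section \ref{s:spine} one choice of the $\omega_j$ gives a Caccioppoli inequality up to the spine, and another shows that the excess does not concentrate there. These two short computations replace the Hardt--Simon estimates, the no-hole property and the binding functions. Two further choices give the boundary conditions of the linearized problem in Section \ref{s:blow}. The theorems are deduced in Section \ref{s:structure}. The appendices contain a maximum principle for $C^2$ ambient manifolds and a bound for the flat distance.

Several ideas are borrowed. The blow-up scheme is De Giorgi's. Its use at a spine, with a linear problem solved by reflection, is Simon's \cite{Sim}, and so is testing the first variation with the position vector normal to the spine. Forms with zero sum are a version of the paired calibrations of Lawlor and Morgan \cite{LM}, which are used to control tilt at triple junctions in \cite{FHLS}. The sheets modify the level set decomposition of codimension one currents \cite[4.5.17]{Fed}. Lemma \ref{l:vanish} is a form of White's theorem \cite{Wh86}, and it ends with the differential inequality familiar from minimizing partitions \cite{Wh96}. The classification of cones in Proposition \ref{p:cones}, and the passage to Theorem \ref{t:odd} through \cite{NV}, follow \cite{DLHMSS}. We have not found elsewhere the decomposition into sheets with a common boundary, or its use in Sections \ref{s:spine} and \ref{s:blow}.

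\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Balls of $\R^{m+n}$ are written $\bB_r(q)$, and $\bB_r=\bB_r(0)$. The image of $T$ under $X\mapsto(X-q)/r$ is $T_{q,r}$. We write $\|T\|$ for the mass measure and for the associated varifold, $\vec T$ for the orientation, $\Theta_T$ for the density, and $\bp_V$ for the orthogonal projection onto $V$. For an integer valued function $g$ on $\Sigma$, $\cur g$ is the $(m+1)$-current with multiplicity $g$, for a fixed local orientation of $\Sigma$. For a rectifiable current $S$ and a bounded open set $U$,
\[
\Fl_U(S):=\inf\big\{\|R\|(U)+\|W\|(U):\ R,W\text{ integer rectifiable},\ S\res U=R+\partial W\ \modp\big\}.
\]
This is subadditive in $S$, and $\Fl_{\bB_1}(S_{0,r})\le r^{-m-1}\Fl_{\bB_1}(S)$ for $r\le1$. Constants $C,c>0$ depend on $m,n,p$, and on the parameter $\delta$ once it has been introduced.

From now on we work under the following assumption, which holds in small balls around every point of $\Sigma\cap\Omega$.

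\begin{assumption}\label{a:basic}
$\bB\subset\Omega$ is a ball of radius $r_0$ centered on $\Sigma$, and $\Sigma\cap\bB$ is a graph over the tangent plane at the center. With $\bA:=\sup_\bB|A_\Sigma|$, the number $r_0\bA$ is smaller than a dimensional constant. $T$ is area minimizing $\modp$ in $\Sigma\cap\bB$, and $\partial T=0$ $\modp$ there.
\end{assumption}

Then $\Sigma\cap\bB$ is a graph over each of its tangent planes, of a map $\Psi$ with $|D^2\Psi|\le C\bA$. Its intersections with balls in $\bB$ centered on $\Sigma$ are uniformly bi-Lipschitz to Euclidean balls.

\subsection{Classical facts}\label{ss:facts}
Besides the basic theory of currents and $BV$ functions, and Harnack's inequality, we use the following.

\smallskip
\noindent\textbf{(F1)} (\cite[Section 5]{DLHMS}.) A minimizer $\modp$ has multiplicity at most $p/2$. Where it is a cycle $\modp$, its varifold is stationary in $\Sigma$, so its mean curvature in $\R^{m+n}$ is normal to $\Sigma$ and bounded by $C\bA$. By monotonicity, $\|T\|(\bB_r(X))\ge cr^m$ if $X\in\spt T$ and $\bB_r(X)\subset\bB$. Suppose that $T^i,\Sigma^i$ satisfy Assumption \ref{a:basic} in $\bB_1$, with $T_0\Sigma^i=\pi$, $\bA^i\to0$, and bounded masses. Then a subsequence converges locally, as flat chains $\modp$ and as varifolds, to a minimizer in $\pi\cap\bB_1$.

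\smallskip
\noindent\textbf{(F2)} (\cite[4.2.26]{Fed}; cf.\ \cite{Wh79}.) There are a $BV$ function $f\colon\Sigma\cap\bB\to\{0,\dots,p-1\}$ and an integer rectifiable current $R$ such that
\begin{equation}\label{e:phase}
\partial\cur f=T+pR\qquad\text{in }\bB .
\end{equation}
We call $f$ a \emph{phase function}. For a polyhedral cycle $\modp$ in a ball, $f$ counts crossings $\modp$ along paths from a base point. The general case follows from the deformation theorem $\modp$, from $BV$ compactness, and from the fact that congruent rectifiable currents differ by $p$ times a rectifiable current.

\smallskip
\noindent\textbf{(F3)} (De Giorgi, Allard; \cite[\S\S22--24, 37]{SimBook}.) There is $\epsilon_*>0$ with the following property. Let $S=\pm\partial\cur{\mathbf 1_E}$, where $E$ minimizes perimeter in $\Sigma\cap\bB_r(X)$, and let $X\in\spt S$. Suppose that $r\bA\le\epsilon_*$ and that $\spt S\cap\bB_r(X)$ lies within $\epsilon_*r$ of an affine $m$-plane $P$. Then in $\bB_{r/2}(X)$ the current $S$ is the multiplicity one graph over $P$ of a map $U$ with
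\[
r^{-1}|U|+|DU|+r^{1/2}[DU]_{1/2}\le C\Big(r^{-m-2}\int_{\bB_r(X)}\dist^2(\cdot,P)\,d\|S\|\Big)^{1/2}+Cr\bA .
\]

\smallskip
\noindent\textbf{(F4)} (Naber--Valtorta \cite{NV}; used only for Theorem \ref{t:odd}.) Consider an integral varifold in $\bB_2$ with finite mass and bounded mean curvature. A ball is \emph{$(k,\eta)$-symmetric} if, after rescaling it to $\bB_1$, the varifold is $\eta$-close there to a cone invariant along a $k$-dimensional subspace. Here a metric for varifold convergence is fixed. For every $\eta>0$, the points $q\in\bB_1$ of the support for which no ball $\bB_r(q)$ with $r<1$ is $(k+1,\eta)$-symmetric form a countably $k$-rectifiable set of finite $\Ha^k$ measure.

\smallskip
We also note a direct consequence of Definition \ref{d:min}. If $T=T'+T''$ and $\|T\|=\|T'\|+\|T''\|$, then $T'$ is area minimizing $\modp$. We call such a $T'$ a \emph{summand} of $T$.

\section{Sheets and tangent cones}\label{s:sheets}

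\subsection{The decomposition}
Fix $f$ and $R$ as in \eqref{e:phase}, and define the \emph{sheets} of $T$ by
\[
T_j:=\partial\cur{f_j}-R,\qquad f_j:=\mathbf 1_{\{f\ge j\}},\qquad j=1,\dots,p .
\]

\begin{proposition}\label{p:sheets}
In $\bB$ we have
\begin{equation}\label{e:sheets}
T=\sum_jT_j,\qquad\|T\|=\sum_j\|T_j\|,\qquad T_j-T_k=\partial\cur{f_j-f_k},
\end{equation}
and $f_j-f_k$ takes its values in $\{0,1\}$ or in $\{-1,0\}$. Moreover $|Df_j|\le\|T\|$, and $\|T\|(\bB_r(X))\le Cr^m$ for all balls $\bB_r(X)\subset\bB$ centered on $\Sigma$.
\end{proposition}

\begin{proof}
The first identity holds because $\sum_jf_j=f$, and the third is clear. The sets $\{f\ge j\}$ are nested. Hence at $\Ha^m$-almost every point the multiplicities of the $\partial\cur{f_j}$, with respect to a common orientation, all lie in $\{0,1\}$ or all lie in $\{-1,0\}$. The multiplicities of the $T_j$ are therefore integers which differ by at most one. No two of them have opposite signs, which gives the second identity.

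A jump of $f$ is never divisible by $p$, so $|Df_j|\le\|T\|$. For almost every $r$, the competitor $T-\partial\cur{f\mathbf 1_{\bB_r(X)}}+pR\res\bB_r(X)$ vanishes in $\bB_r(X)$. It shows that $\|T\|(\bB_r(X))\le p\,\Ha^m(\Sigma\cap\partial\bB_r(X))$.
\end{proof}

By \eqref{e:sheets} all sheets have the same boundary in $\bB$. We set
\[
\Gamma:=\partial T_1=\dots=\partial T_p,\qquad Z:=\spt\Gamma\subset\bigcap_j\spt T_j .
\]
We will not need to know in advance that $\Gamma$ has finite mass.

\begin{lemma}\label{l:identities}
Let $\omega_j$ be $(m-1)$-forms and $Y_j$ vector fields, all of class $C^1_c(\bB)$.
\begin{itemize}
\item[(i)] If $\sum_j\omega_j=0$ near $Z$, then $\sum_jT_j(d\omega_j)=0$.
\item[(ii)] If $Y_1=\dots=Y_p$ near $Z$, then $\big|\sum_j\int\Div_{T_j}Y_j\,d\|T_j\|\big|\le C\bA\sum_j\int|Y_j|\,d\|T\|$.
\end{itemize}
\end{lemma}

\begin{proof}
For smooth forms the sum in (i) is $\Gamma(\sum_j\omega_j)=0$, and $C^1$ forms are handled by mollification. For (ii), apply (F1) to $T$ with the field $Y_1$. Then apply it to each summand $T_j$, which is a cycle outside $Z$, with the field $Y_j-Y_1$.
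\end{proof}

\subsection{Vanishing sheets}

\begin{lemma}\label{l:vanish}
There is $\epsilon_0>0$ with the following property. Let $\bB_r(X)\subset\bB$ be centered on $\Sigma$, and let $I\subset\{1,\dots,p\}$ have more than $p/2$ elements. Assume one of the following:
\begin{itemize}
\item[(a)] the map $(f_k-f_l)_{k,l\in I}$ equals a constant on $\Sigma\cap\bB_r(X)$ outside a set of measure at most $\epsilon_0r^{m+1}$;
\item[(b)] $\sum_{k\in I}\|T_k\|(\bB_r(X))\le\epsilon_0r^m$.
\end{itemize}
Then $T_k=0$ in $\bB_{r/2}(X)$ for every $k\in I$.
\end{lemma}

\begin{proof}
For small $\epsilon_0$, (b) implies (a) by \eqref{e:sheets} and the relative isoperimetric inequality. So assume (a), with $X=0$. Let $G$ be the set where the map differs from the constant, and let $\mu(s):=\Ha^{m+1}(G\cap\bB_s)$.

Fix $l\in I$. As $|I|>p/2$, there is an injection $\iota$ of the complement $I^c$ into $I\setminus\{l\}$. The current $T':=\sum_{j\in I^c}(T_j-T_{\iota(j)})$ satisfies $\|T'\|\le\|T\|-\|T_l\|$. The difference $T-T'$ is a sum of exactly $p$ sheets, all with indices in $I$. By \eqref{e:sheets},
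\[
T-T'=pT_l+\partial\cur g\quad\text{in }\bB_r,\qquad\text{with }|g|\le2p\,\mathbf 1_G .
\]
The competitor $T-pT_l\res\bB_s-\partial\cur{g\mathbf 1_{\bB_s}}$ equals $T'$ in $\bB_s$ and $T$ outside $\overline\bB_s$. Minimality gives, for almost every $s<r$,
\begin{equation}\label{e:vanish}
\|T_l\|(\bB_s)\le2p\,\Ha^m(G\cap\partial\bB_s)\le2p\,\mu'(s).
\end{equation}
This holds for every $l\in I$, and the perimeter of $G$ in $\bB_s$ is at most $C\sum_{l\in I}\|T_l\|(\bB_s)$. The isoperimetric inequality for $G\cap\bB_s$ now gives $\mu^{m/(m+1)}\le C\mu'$. If $\mu(r/2)>0$, integration yields $\mu(r)\ge cr^{m+1}$, which is impossible for small $\epsilon_0$. So $\mu(r/2)=0$, and \eqref{e:vanish} concludes the proof.
\end{proof}

\subsection{Open books and cones}

\begin{definition}\label{d:book}
Let $\pi$ be an $(m+1)$-dimensional linear subspace. A \emph{book} $\bS$ in the affine plane $a+\pi$ consists of a \emph{spine} $a+V$, where $V\subset\pi$ has dimension $m-1$, and of unit vectors $v_1,\dots,v_p$ in the $2$-plane $\Pi:=\pi\cap V^\perp$ such that
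\[
v_1+\dots+v_p=0 .
\]
Repetitions are allowed. The \emph{pages} are the half-planes $\bH_j:=a+V+[0,\infty)v_j$. An orientation $\vec V$ of $V$ orients them by $\vec\bH_j:=v_j\wedge\vec V$. We write
\[
d_j:=\dist(\cdot,\bH_j),\qquad\varrho:=\dist(\cdot,a+V),\qquad
\op(\bS):=\min_{\xi\in\Pi,\,|\xi|=1}\ \max_k\ v_k\cdot\xi .
\]
\end{definition}

The \emph{opening} $\op(\bS)$ is positive unless all the $v_j$ lie on a line. If a vector $v$ occurs at least $p/2$ times, then $\sum_jv_j\cdot v=0$ forces all the others to be $-v$. So in a book with positive opening each page occurs fewer than $p/2$ times. By compactness and homogeneity, for every $\delta>0$ there is $c_1\in(0,1)$ such that
\begin{equation}\label{e:majority}
\op(\bS)\ge\delta\quad\Longrightarrow\quad\#\{k:\ d_k(X)\ge c_1\varrho(X)\}>p/2\quad\text{for all }X .
\end{equation}

\begin{proposition}\label{p:cones}
Let $\bC$ satisfy Assumption \ref{a:basic} in $\bB_1$, with $\Sigma=\pi$ a linear subspace. Suppose that $\|\bC\|$ is a nonflat cone, invariant along an $(m-1)$-dimensional subspace $V$. Then $\bC=\sum_j\cur{\bH_j}$ for a book with spine $V$ and positive opening. For any phase function, the sheets of $\bC$ are the $\cur{\bH_j}$, in some order.
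\end{proposition}

\begin{proof}
By stationarity, $\|\bC\|$ consists of at least three distinct half-planes $H_i$ bounded by $V$, with multiplicities $\kappa_i$. We orient them so that they have the same boundary. A phase function is constant between consecutive half-planes. So $\bC$ is congruent to a current $\sum_i\pm\kappa_i\cur{H_i}$ of the same mass, and we work with the latter. Each summand which is a cycle $\modp$ is stationary.

If $H_i$ and $H_k$ carry opposite signs, then $\pm(\cur{H_i}-\cur{H_k})$ is such a summand, so $H_i=-H_k$. With three or more half-planes this cannot hold for all such pairs. Hence all signs agree, and we may take them positive. Then $p$ divides $\sum_i\kappa_i$. If $\sum_i\kappa_i\ge2p$, then $p$ of the half-planes, counted with multiplicity, lie strictly on one side of a generic hyperplane through $V$. Their sum is a summand and a cycle $\modp$, but it is not stationary. Thus $\sum_i\kappa_i=p$, and stationarity of $\bC$ gives a book with positive opening. In particular $\kappa_i<p/2$, so the current we worked with is $\bC$ itself.

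Each sheet has a constant nonnegative multiplicity on each $H_i$, and its boundary is $\frac1p\partial\bC=\partial\cur{H_1}$. It is therefore a single half-plane.
\end{proof}

If instead $\|\bC\|$ is a plane $P$ with multiplicity $\kappa<p/2$, then $\bC=\kappa\cur P$. In this case $\kappa$ sheets equal $\cur P$ and the others vanish.

\begin{lemma}\label{l:converge}
Let $T^i\to\bC$ as in (F1), where $\bC$ is a cone of one of these two kinds. Along a subsequence, the phase functions $f^i$, regarded as functions on $\pi$, converge in $L^1_{\rm loc}$ to a phase function of $\bC$. If $\bC_j$ are its sheets, then every compact subset of $\bB_1\setminus\spt\bC_j$ is eventually disjoint from $\spt T^i_j$.
\end{lemma}

\begin{proof}
The first claim follows from $|Df^i_j|\le\|T^i\|$ and $BV$ compactness. Near a point outside $\spt\bC_j$, more than $p/2$ sheets of $\bC$ vanish, among them $\bC_j$. For these indices the limits of the $f^i_k-f^i_l$ are locally constant. So Lemma \ref{l:vanish}(a) applies for large $i$.
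\end{proof}

\subsection{Sheets that touch}

\begin{lemma}\label{l:touch}
Suppose that near $q$ the sheets $T_j$ and $T_k$ are multiplicity one $C^{1,\alpha}$ hypersurfaces through $q$. Suppose that either both have no boundary, or their common boundary contains $q$ and they have the same tangent half-plane there. Then $T_j=T_k$ near $q$.
\end{lemma}

\begin{proof}
In suitable coordinates on $\Sigma$ the sheets are the graphs of functions $u_j,u_k$ over the same domain. The function $f_j-f_k$ is constant below both graphs, and along vertical lines it jumps by $\pm1$ at each graph. It takes at most two values, which are consecutive. Hence the two jumps have opposite signs, that is, the graphs have the same orientation. For the same reason $u_j-u_k$ cannot take both signs. In particular the graphs are tangent at $q$, and Lemma \ref{l:hopf} applies.
\end{proof}

\section{Excess decay}\label{s:decay}

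For a book $\bS$ and a ball $\bB_r(q)\subset\bB$ define the \emph{excess}
\[
\bE(\bS,q,r):=r^{-m-2}\sum_j\int_{\bB_r(q)}d_j^2\,d\|T_j\|+r\bA .
\]
When $q$ is understood, $a$ denotes the point of the spine closest to $q$. The distance of two books at scale $r$ is
\[
\mathbf d_{q,r}(\bS,\bS'):=r^{-1}|a-a'|+|\bp_V-\bp_{V'}|+\max_j|v_j-v_j'| .
\]

\begin{theorem}[Decay]\label{t:decay}
For every $\delta>0$ there are $\theta\in(0,\frac1{16})$ and $\eps_1,C>0$ with the following property. Let $q\in Z$, and let $\bS$ be a book in $q+T_q\Sigma$ with $\op(\bS)\ge\delta$ and $\bE(\bS,q,r)\le\eps^2$, where $0<\eps\le\eps_1$. Then $|a-q|\le r/80$, and there is a book $\bS'$ in the same plane with
\[
\bE(\bS',q,\theta r)\le\theta^{1/2}\eps^2,\qquad\mathbf d_{q,r}(\bS,\bS')\le C\eps .
\]
\end{theorem}

The proof occupies Sections \ref{s:graph}--\ref{s:blow}. We first record the result of iterating it.

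\begin{corollary}\label{c:iterate}
Let $q\in Z$ and $q_0\in\Sigma\cap\bB$ with $|q-q_0|\le r$. Let $\bS$ be a book in $q_0+T_{q_0}\Sigma$ with $\op(\bS)\ge\delta$ and $\bE(\bS,q,r)\le\eps^2$, where $\eps$ is small in terms of $\delta$. Then there is a book $\bS_q$ in $q+T_q\Sigma$, whose spine passes through $q$, such that
\[
\mathbf d_{q,r}(\bS,\bS_q)\le C\eps,\qquad\bE(\bS_q,q,s)\le C\eps^2(s/r)^{1/2}\quad\text{for }0<s\le r .
\]
\end{corollary}

\begin{proof}
A rigid motion which displaces the points of $\bB_r(q)$ by at most $Cr^2\bA$ carries $\bS$ into $q+T_q\Sigma$. So we may assume $q_0=q$. Apply Theorem \ref{t:decay} repeatedly, with $\delta/2$ in place of $\delta$. We obtain books $\bS^i$ with $\bE(\bS^i,q,r_i)\le\theta^{i/2}\eps^2$ and $\mathbf d_{q,r_i}(\bS^i,\bS^{i+1})\le C\theta^{i/4}\eps$, where $r_i=\theta^ir$. The total change is at most $C\eps$, so the openings stay above $\delta/2$. The books converge to some $\bS_q$ with $\mathbf d_{q,r_i}(\bS^i,\bS_q)\le C\theta^{i/4}\eps$. Its spine contains $q$, because $|a^i-q|\le r_i/80$. The excess bound follows for $s=r_i$ from the triangle inequality and the mass bound, and then for all $s$.
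\end{proof}

\section{Graphical parametrization}\label{s:graph}

\begin{lemma}[Height bound]\label{l:height}
Let $\bB=\bB_8$, and let $\bS$ be a book with $\op(\bS)\ge\delta$ and $\bE(\bS,0,8)\le\eps^2$, with $\eps>0$ small. Then in $\bB_7$ we have $d_j\le C\eps^{2/(m+2)}$ on $\spt T_j$, and $\varrho\le C\eps^{2/(m+2)}$ on $Z$.
\end{lemma}

\begin{proof}
Define $s<1$ by $\epsilon_0s^{m+2}=8^{m+2}\eps^2$. Let $X\in\Sigma\cap\bB_7$ satisfy $d_j(X)\ge2s/c_1$. Since $\varrho\ge d_j$, the set $I=\{k:d_k(X)\ge2s\}$ has more than $p/2$ elements by \eqref{e:majority}, and it contains $j$. Moreover
\[
\sum_{k\in I}\|T_k\|(\bB_s(X))\le s^{-2}8^{m+2}\eps^2=\epsilon_0s^m .
\]
So $X\notin\spt T_j$ by Lemma \ref{l:vanish}(b). The bound on $Z$ follows from $c_1\varrho\le\max_kd_k$.
\end{proof}

This proves the claim $|a-q|\le r/80$ in Theorem \ref{t:decay}. After scaling we are in the following situation.

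\begin{assumption}\label{a:near}
Assumption \ref{a:basic} holds with $\bB=\bB_8$, and $0\in\spt T$. The book $\bS$ lies in $\pi=T_0\Sigma$, with $\op(\bS)\ge\delta$ and $|a|\le\frac1{10}$. Finally $\bE(\bS,0,8)\le\eps^2$, where $\eps>0$ is small in terms of $\delta$. In particular $\bA\le\eps^2$.
\end{assumption}

Let $\nu_j$ be the rotation of $v_j$ by a right angle in $\Pi$, in the same sense for all $j$. For a point $X$ we write
\[
y=\bp_VX,\qquad x=\bp_\Pi(X-a),\qquad t_j=x\cdot v_j,\qquad h_j=x\cdot\nu_j .
\]
Thus $(t_j,y)$ are coordinates on $\bH_j$. We denote by $dy$ the volume form of $V$, pulled back by $\bp_V$. Points of $\Sigma\cap \bB_8$ lie within $C\bA$ of $\pi$. Covering a tube by balls and using the mass bound, we get
\begin{equation}\label{e:tube}
\|T\|(\bB_6\cap\{\varrho\le\rho\})\le C\rho\qquad\text{for all }\rho>0 .
\end{equation}

\begin{lemma}\label{l:graph}
Under Assumption \ref{a:near}, let $\sigma:=K\eps^{2/(m+2)}$, with $K=K(m,n,p,\delta)$ large. For a suitable orientation of $V$ the following holds.
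\begin{itemize}
\item[(i)] In $\bB_7$ we have $d_j<\sigma$ on $\spt T_j$ and $\varrho<\sigma$ on $Z$.
\item[(ii)] In $\bB_6\cap\{\varrho>\sigma\}$, $T_j$ is the multiplicity one graph over $\bH_j$ of a map $U_j$ normal to $\bH_j$, and $|\vec T_j-\vec\bH_j|\le1$ there. For $\sigma\le\rho\le1$ we have $\|U_j\|_{C^{1,1/2}}\le C(\rho)\,\eps$ on $\{t\ge\rho,\ |(t,y)|\le5\}$.
\item[(iii)] $\bp_V(Z\cap\bB_6)\supset V\cap\bB_5$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) is Lemma \ref{l:height}, which in fact gives the bound $C\sigma/K$. Let $\sigma\le\rho\le1$, and let $X\in\spt T_j\cap\bB_{27/4}$ satisfy $\varrho(X)\ge\rho/2$. By \eqref{e:majority} and the height bound, some sheet $T_k$ vanishes in $\bB_{c\rho}(X)$. In this ball $T_j=\partial\cur{f_j-f_k}$ is, up to sign, the boundary of a perimeter minimizing set. For large $K$, (F3) applies with the plane of $\bH_j$. It gives a graph with gradient at most $C/K+C\bA$, and with the estimate in (ii).

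The set $\{t>\sigma/2,\ |(t,y)|<13/2\}$ is connected. So over it $T_j$ is $\kappa_j$ times a single graph, with a constant $\kappa_j\in\{-1,0,1\}$. Let $\zeta\in C_c^\infty(V\cap\bB_5)$, and let $\chi$ be smooth, with $\chi(t)=1$ for $t\le1$ and $\chi(t)=0$ for $t\ge2$. Working in $\bB_7$, where by (i) no further cutoff is needed, we find
\begin{equation}\label{e:degree}
\Gamma(\zeta\,dy)=T_j\big(d(\chi(t_j)\zeta\,dy)\big)=T_j(\chi'(t_j)\zeta\,dt_j\wedge dy)=-\kappa_j\int_V\zeta .
\end{equation}
Hence $\kappa_j$ does not depend on $j$. If it were zero, \eqref{e:tube} would give $\|T\|(\bB_1)\le C\sigma$, contrary to (F1). So we can orient $V$ to make $\kappa_j=1$. This proves (ii), and \eqref{e:degree} proves (iii).
\end{proof}

\section{Estimates at the spine}\label{s:spine}

In this section Assumption \ref{a:near} holds. At $\|T_j\|$-almost every point let $P$ be the projection onto the tangent plane of $T_j$. Let $P_j$ be the projection onto the linear plane parallel to $\bH_j$. Define the \emph{tilt} $e_j:=|\vec T_j-\vec\bH_j|$, and define a vector $\tau_j$ by
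\[
\langle dF\wedge dy,\vec T_j\rangle=\nabla F\cdot\tau_j\qquad\text{for all functions }F .
\]
Then $\tau_j\cdot v_j=\vec T_j\cdot\vec\bH_j=1-\frac12e_j^2$, and
\begin{equation}\label{e:tilt}
|P-P_j|+|\tau_j-v_j|\le Ce_j,\qquad|Pv_j-\tau_j|\le Ce_j^2 .
\end{equation}
These bounds are trivial where $e_j>1$. Where $e_j\le1$, the tangent plane is the graph of a linear map $L$, and the numbers $|L|$, $e_j$ and $|P-P_j|$ are comparable. Both $Pv_j$ and $\tau_j$ then equal $v_j+Lv_j+O(|L|^2)$.

Since $\Div_{T_j}(Fv_j)=\nabla F\cdot Pv_j$, the second bound says that the first variation along $Fv_j$ agrees with $T_j(dF\wedge dy)$ up to a quadratic error.

\subsection{A Caccioppoli inequality}

\begin{proposition}\label{p:cacc}
$\displaystyle\sum_j\int_{\bB_5}e_j^2\,d\|T_j\|\le C\eps^2$.
\end{proposition}

\begin{proof}
Choose a smooth $\beta\colon\R\to[-2\sigma,2\sigma]$ with $0\le\beta'\le1$ and $\beta(t)=t$ for $|t|\le\sigma$. Let $\phi=\zeta^{m+2}$, where $\zeta\in C_c^\infty(\bB_6;[0,1])$ equals $1$ on $\bB_5$. Let $N_j(X):=(\mathrm{Id}-P_j)(X-a)$, so that $|N_j|\le d_j$. Set
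\[
Y_j:=\phi\,\big(N_j+\beta(t_j)v_j\big),\qquad\omega_j:=\phi\,\beta(t_j)\,dy .
\]
Where $\varrho<\sigma$, and hence near $Z$, we have $Y_j=\phi\,\bp_{V^\perp}(X-a)$ for all $j$, and $\sum_j\omega_j=\phi\,(x\cdot\sum_jv_j)\,dy=0$. Both parts of Lemma \ref{l:identities} apply.

We have $\Div_{T_j}N_j=\frac12|P-P_j|^2$, in the Hilbert--Schmidt norm, and $|PN_j|\le Ce_jd_j$. With \eqref{e:tilt} this gives
\[
\Div_{T_j}Y_j-\langle d\omega_j,\vec T_j\rangle
=\phi\Big[\tfrac12|P-P_j|^2+\beta'\big(|Pv_j|^2-1+\tfrac12e_j^2\big)\Big]+O\big(|\nabla\phi|(d_je_j+\sigma e_j^2)\big).
\]
Now $\frac12|P-P_j|^2$ is the sum of $1-|Pb|^2$ over an orthonormal basis $\{b\}$ of the range of $P_j$. So it is at least $1-|Pv_j|^2$, and the bracket is at least
\[
\tfrac12(1-\beta')|P-P_j|^2+\tfrac12\beta'e_j^2\ge c\,e_j^2 .
\]
In the last step we used that $\beta'(t_j)<1$ implies $\varrho>\sigma$, hence $e_j\le1$ by Lemma \ref{l:graph}. Integrating and summing over $j$,
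\[
\sum_j\int\zeta^{m+2}e_j^2\,d\|T_j\|\le C\bA+C\sum_j\int\zeta^{m+1}(d_je_j+\sigma e_j^2)\,d\|T_j\| .
\]
Since $e_j\le2$, Young's inequality bounds the last integrand by $\lambda\zeta^{m+2}e_j^2+C_\lambda(d_j^2+\sigma^{m+2})$, for any $\lambda>0$. We absorb the first term and recall that $\sigma^{m+2}=C\eps^2$.
\end{proof}

\subsection{Non-concentration of the excess}
The idea is that $T_j-T_k$ has no boundary. Its slices by planes $\{y=\text{const}\}$ run inwards in the direction $-v_k$ and outwards in the direction $v_j$. Unless they tilt, they cannot leave the wedge spanned by $v_j$ and $v_k$. A page is the intersection of two such wedges.

\begin{proposition}\label{p:nonconc}
For $\sigma\le\rho\le1$ we have $\displaystyle\sum_j\int_{\bB_1\cap\{\varrho\le\rho\}}d_j^2\,d\|T_j\|\le C\rho\,\eps^2$.
\end{proposition}

\begin{proof}
Consider a pair $j,k$ with $|v_k\cdot\nu_j|\ge\delta$, a condition which is symmetric in $j$ and $k$. Write $x=\lambda v_j+\mu v_k$ and put
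\[
g=g_{jk}:=\max\{-\mu,0\},\qquad\ell:=\lambda-\mu .
\]
The function $g$ is $C$-Lipschitz and vanishes on $\bH_j\cup\bH_k$, so $g\le C\min\{d_j,d_k\}$. Let $\zeta\in C_c^\infty(\bB_5;[0,1])$ equal $1$ on $\bB_1$. Let $\psi(s):=2+\arctan s$ and $F:=\zeta\,g^2\,\psi(\ell/\rho)$. We apply Lemma \ref{l:identities}(i) with $\omega_j=F\,dy$, $\omega_k=-F\,dy$, and all other forms zero:
\begin{equation}\label{e:wedge}
\int\nabla F\cdot\tau_j\,d\|T_j\|+\int\nabla F\cdot(-\tau_k)\,d\|T_k\|=0 .
\end{equation}

Along each of the vectors $v_j$ and $-v_k$, the derivative of $\ell$ is $1$ and $g^2$ is nondecreasing. Let $(\tau,d,e)$ stand for $(\tau_j,d_j,e_j)$ in the first integral and for $(-\tau_k,d_k,e_k)$ in the second. By \eqref{e:tilt},
\[
\nabla\ell\cdot\tau\ge1-Ce\ge\tfrac12-Ce^2,\qquad\nabla g^2\cdot\tau\ge-Cge .
\]
By Lemma \ref{l:graph}(i), $g^2/\rho\le C\sigma^2/\rho\le C$ on both sheets. Therefore
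\[
\nabla F\cdot\tau\ge\frac{\zeta\,g^2\,\psi'(\ell/\rho)}{2\rho}-C(d^2+e^2)\mathbf 1_{\bB_5}.
\]
Where $\varrho\le\rho$ we have $\psi'(\ell/\rho)\ge c$. So \eqref{e:wedge} and Proposition \ref{p:cacc} give
\begin{equation}\label{e:wedge2}
\int_{\bB_1\cap\{\varrho\le\rho\}}g_{jk}^2\,d(\|T_j\|+\|T_k\|)\le C\rho\,\eps^2 .
\end{equation}

Now fix $j$. As $\op(\bS)\ge\delta$, there are $k,l$ with $v_k\cdot\nu_j\ge\delta$ and $v_l\cdot\nu_j\le-\delta$. Then $|h_j|\le g_{jk}+g_{jl}$. In the coordinates above, $g_{kj}=\max\{-\lambda,0\}$ and $|\mu|\le|h_j|/\delta$. Hence on $\Sigma$
\[
d_j\le|\mu|+\max\{-\lambda,0\}+C\bA\le C(g_{jk}+g_{jl}+g_{kj}+\bA).
\]
We conclude by \eqref{e:wedge2}, for the pairs $(j,k)$, $(j,l)$ and $(k,j)$, and by \eqref{e:tube}.
\end{proof}

\section{Blow up}\label{s:blow}

Consider a sequence $T^i,\Sigma^i,\bS^i$ satisfying Assumption \ref{a:near} with a fixed $\delta$, with $\eps_i\to0$ and $a^i\to0$. After rotations and passing to a subsequence, $\pi$ and the oriented plane $V$ are fixed and $v_j^i\to v_j$. Let $B_r$ be the ball in $\R\times V$, and $B_r^+:=B_r\cap\{t>0\}$.

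The component of $U^i_j$ normal to $\pi$ is $O(\eps_i^2)$. Let $u_j^i:=U^i_j\cdot\nu_j^i$ be the remaining one. By Lemma \ref{l:graph} and Proposition \ref{p:cacc}, along a subsequence
\[
\eps_i^{-1}u_j^i\to w_j\ \text{ in }C^1_{\rm loc}(B_2^+),\qquad\int_{B_2^+}\big(w_j^2+|Dw_j|^2\big)\le C .
\]

\subsection{The linear problem}

\begin{proposition}\label{p:linear}
There are $b\in\Pi$, a linear map $M\colon V\to\Pi$, and $\gamma\in\R^p$ with $\sum_j\gamma_j\nu_j=0$, all of norm at most $C$, such that
\[
|w_j(t,y)-\nu_j\cdot(b+My)-\gamma_jt|\le C(t^2+|y|^2)\qquad\text{in }B_{1/2}^+ .
\]
\end{proposition}

\begin{proof}
We drop the index $i$. Let $\varphi\in C_c^\infty(B_1)$ be independent of $t$ for small $|t|$. Put $\varphi_j:=\varphi(t_j,y)$, multiplied by a fixed cutoff which equals $1$ on $\bB_2$. For large $i$ the $\varphi_j$ agree near $Z$, and the cutoff plays no role on $\spt T_j$. By \eqref{e:tube}, Proposition \ref{p:cacc} and the Cauchy--Schwarz inequality, for fixed $\rho>0$ and large $i$,
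\begin{equation}\label{e:negligible}
\eps^{-1}\int_{\bB_2\cap\{t_j\le\rho\}}(d_j+e_j)\,d\|T_j\|\le C\rho^{1/2}.
\end{equation}
The integrands $\nabla\varphi_j\cdot P\nu_j$ and $\nabla(\varphi_jh_j)\cdot\tau_j$ are $O(d_j+e_j)$. On the graph of $U_j$ the first equals $D\varphi\cdot Du_j+O(|DU_j|^2)$. The integral of the second over $\{t_j>\rho\}$ is exactly $\int_{\{t>\rho\}}\partial_t(\varphi u_j)$. Letting $i\to\infty$ and then $\rho\to0$, we deduce from \eqref{e:negligible} that
\begin{align}
\eps^{-1}\int\Div_{T_j}(\varphi_j\nu_j)\,d\|T_j\|&\longrightarrow\int_{B_1^+}D\varphi\cdot Dw_j,\label{e:lim1}\\
\eps^{-1}\,T_j\big(d(\varphi_jh_j\,dy)\big)&\longrightarrow\int_{B_1^+}\partial_t(\varphi w_j)=-\int_{\{t=0\}}\varphi w_j .\label{e:lim2}
\end{align}

\emph{Step one: the equation.} If $\varphi$ vanishes near $\{t=0\}$, apply Lemma \ref{l:identities}(ii) with $Y_j=\varphi_j\nu_j$ and the other fields zero. As $\bA\le\eps^2$, \eqref{e:lim1} shows that $w_j$ is harmonic.

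\emph{Step two: the Neumann condition.} For $\xi\in\Pi$ take $Y_j=\varphi_j\xi$ and $\omega_j=(\xi\cdot v_j)\varphi_j\,dy$. Both parts of Lemma \ref{l:identities} apply. By \eqref{e:tilt},
\[
\Div_{T_j}Y_j-\langle d\omega_j,\vec T_j\rangle=(\xi\cdot\nu_j)\Div_{T_j}(\varphi_j\nu_j)+O(e_j^2).
\]
Proposition \ref{p:cacc} and \eqref{e:lim1} give $\sum_j(\xi\cdot\nu_j)\int_{B_1^+}D\varphi\cdot Dw_j=0$. By density in $W^{1,2}$, this holds for all $\varphi\in C_c^\infty(B_1)$.

\emph{Step three: the Dirichlet condition.} Let $\lambda\in\R^p$ satisfy $\sum_j\lambda_j\nu_j=0$. Since the $\nu_j$ span $\Pi$, there are $\lambda^i\to\lambda$ with $\sum_j\lambda_j^i\nu_j^i=0$. The forms $\omega_j=\lambda^i_j\varphi_jh_j\,dy$ add up to zero near $Z$. By Lemma \ref{l:identities}(i) and \eqref{e:lim2}, the trace of $\sum_j\lambda_jw_j$ on $B_1\cap\{t=0\}$ vanishes.

\emph{Step four: reflection.} Let $w=(w_1,\dots,w_p)$ and $\Lambda:=\{(\xi\cdot\nu_j)_j:\xi\in\Pi\}\subset\R^p$. Then $\Lambda^\perp=\{\lambda:\sum_j\lambda_j\nu_j=0\}$. By the previous steps, the even reflection of $\bp_\Lambda w$ and the odd reflection of $\bp_{\Lambda^\perp}w$ are harmonic in $B_1$. So both are bounded in $C^2(B_{1/2})$. Their first order Taylor polynomials at $0$ have the forms $(\nu_j\cdot(b+My))_j$ and $\gamma t$, with $\gamma\in\Lambda^\perp$. The bound on $b$ and $M$ uses $\op(\bS)\ge\delta$.
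\end{proof}

\subsection{Proof of Theorem \ref{t:decay}}
Take $q=0$ and $r=8$. The constants $C$ and $\theta$ are determined below and depend only on $m,n,p,\delta$. If no $\eps_1$ works, there is a sequence of counterexamples with $\eps_i\to0$. Since $0\in Z$, Lemma \ref{l:height} gives $a^i\to0$, so we are in the situation above. We construct a new book for large $i$, and write $\eps=\eps_i$.

The map $\vartheta\mapsto\sum_j(\cos\vartheta_j\,v^i_j+\sin\vartheta_j\,\nu^i_j)$ from $\R^p$ to $\Pi$ is a submersion near $0$, uniformly in $i$. Its value at $\eps\gamma$ is $o(\eps)$, so it has a zero $\vartheta=\eps\gamma+o(\eps)$. Rotate each $v_j^i$ by the angle $\vartheta_j$. Then apply to the resulting book the rigid motion of $\pi$
\[
X\mapsto a^i+\eps b+\exp\big(\eps(M-M^*)\big)(X-a^i),
\]
where $M$ is extended by zero on $\Pi$. This gives a book $\bS'$ with $\mathbf d_{0,8}(\bS^i,\bS')\le C\eps$.

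Let $d_j'$ be the distance from its $j$-th page. Then $d_j'\le d_j+C\eps$ in $\bB_1$. Over compact subsets of $\{t>0\}$, the new page is the graph over $\bH^i_j$ of $\eps\big(\nu_j\cdot(b+My)+\gamma_jt\big)\nu_j+o(\eps)$. Fix $\rho>0$. We use Proposition \ref{p:linear} where $\varrho>\rho$, and Proposition \ref{p:nonconc} and \eqref{e:tube} where $\varrho\le\rho$. For $\theta<\frac1{16}$ this gives
\[
\limsup_{i\to\infty}\ \eps_i^{-2}\sum_j\int_{\bB_{8\theta}}(d_j')^2\,d\|T^i_j\|\le C\theta^{m+4}+C\rho .
\]
Letting $\rho\to0$ we get $\limsup_i\eps_i^{-2}\bE(\bS',0,8\theta)\le C\theta^2+\theta$. If $\theta$ is chosen with $C\theta^2+\theta<\theta^{1/2}$, this is a contradiction.\qed

\section{Proofs of the structure theorems}\label{s:structure}

\subsection{An $\eps$-regularity theorem}

\begin{theorem}\label{t:eps}
Let Assumption \ref{a:near} hold with $a=0$, and let $Q:=[0,2]\times(V\cap\overline\bB_2)$. If $\eps$ is small in terms of $\delta$, there are maps $\Xi_j\colon Q\to\Sigma$ such that:
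\begin{itemize}
\item[(i)] $\|\Xi_j(t,y)-(tv_j+y)\|_{C^{1,1/4}(Q)}\le C\eps$, $\bp_V\Xi_j(t,y)=y$, and $\Xi_j(0,\cdot)$ does not depend on $j$;
\item[(ii)] in $\bB_1$ we have $T_j=(\Xi_j)_\sharp\cur Q$ and $Z=\Xi_j(\{t=0\})$;
\item[(iii)] $\sing T\cap\bB_1=Z\cap\bB_1$, and $\mathcal S\cap\bB_1=\emptyset$;
\item[(iv)] $\Fl_{\bB_1}\big(T-\sum_j\cur{\bH_j}\big)\le C\eps$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step one: the free boundary.} For $q\in Z\cap\bB_3$, Corollary \ref{c:iterate} with $r=5$ gives a book $\bS_q$, with data $V_q,v_j^q,\bH_j^q$, such that
\begin{equation}\label{e:atq}
\mathbf d_{q,5}(\bS,\bS_q)\le C\eps,\qquad\bE(\bS_q,q,s)\le C\eps^2s^{1/2}\quad(0<s\le5).
\end{equation}
In particular $\varrho(q)\le C\eps$. By Lemma \ref{l:graph}, $\bH_j^q-q$ is the limit of the sets $(\spt T_j-q)/s$ as $s\to0$. So $\bS_q$ does not depend on the scale or on the book from which the iteration starts.

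Let $q'\in Z\cap\bB_3$ and $s:=|q-q'|\le2$. Then $\bE(\bS_q,q',s)\le C\eps^2s^{1/2}$. Corollary \ref{c:iterate} at $q'$, started from $\bS_q$ at scale $s$, yields
\begin{equation}\label{e:holder}
s^{-1}\dist(q'-q,V_q)+|\bp_{V_q}-\bp_{V_{q'}}|+\max_j|v_j^q-v_j^{q'}|\le C\eps s^{1/4}.
\end{equation}
For $s>2$ the same bound follows from \eqref{e:atq}. Hence $\bp_V$ is injective on $Z\cap\bB_3$. By Lemma \ref{l:graph}(iii) its image contains $V\cap\bB_{5/2}$. Let $q(y)$ be the point of $Z$ above $y$. By \eqref{e:atq} and \eqref{e:holder}, the tangent plane of $Z$ at $q$ is $V_q$, and $\|q(y)-y\|_{C^{1,1/4}}\le C\eps$.

\emph{Step two: the sheets.} Fix $y$ with $|y|\le2$, and let $q=q(y)$. Apply Lemma \ref{l:graph} at $q$, with the book $\bS_q$, at all scales. In the region
\[
\{X:\ 0<|X-q|<3,\ \dist(X-q,V_q)>\tfrac12|X-q|\}
\]
the sheet $T_j$ is a multiplicity one graph over $\bH_j^q$. At distance $s$ from $q$ its height is at most $C\eps s^{5/4}$ and its gradient is at most $C\eps s^{1/4}$. The $C^{1/4}$ seminorm of the gradient on balls of radius $cs$ is at most $C\eps$. The region contains all points $X\ne q$ of $\bB_3(q)$ with $\bp_VX=y$. Moreover $\bH_j^q$ is parallel to $\bH_j$ up to an angle $C\eps$.

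It follows that $\spt T_j$ is a graph over the plane of $\bH_j$, of a map $U_j$ defined for $0\le t-q(y)\cdot v_j\le2$. Let $L_j^q$ be the slope of $\bH_j^q$ over that plane. At a point $\xi=(t,y)$ with $s=t-q(y)\cdot v_j>0$ we have
\[
|DU_j(\xi)-L_j^{q(y)}|\le C\eps s^{1/4},\qquad[DU_j]_{1/4,B_{cs}(\xi)}\le C\eps .
\]
Let $\xi'=(t',y')$ be another point, with $s'\le s$. If $|\xi-\xi'|<cs$, the second bound controls $|DU_j(\xi)-DU_j(\xi')|$. Otherwise $s,s'\le C|\xi-\xi'|$, and we use the first bound at both points together with \eqref{e:holder}. Thus $\|U_j\|_{C^{1,1/4}}\le C\eps$ up to the boundary. Define $\Xi_j(t,y)$ as the point of the graph above $(t+q(y)\cdot v_j,y)$. Since $\|T_j\|(Z)=0$, we obtain (i) and (ii).

\emph{Step three: the singular set.} By Lemma \ref{l:touch}, all sheets through a point of $\bB_1\setminus Z$ coincide near it. So such points of $\spt T$ are regular. Let $q\in Z\cap\bB_1$. Two sheets with $v_j^q\ne v_k^q$ meet near $q$ only along $Z$. Two sheets with $v_j^q=v_k^q$ coincide near $q$, again by Lemma \ref{l:touch}. As $\op(\bS_q)>0$, the point $q$ is singular and each page occurs fewer than $p/2$ times. This proves (iii).

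\emph{Step four: the flat distance.} Apply the homotopy formula to the linear homotopy between $\Xi_j$ and $(t,y)\mapsto tv_j+y$, and sum over $j$. The fillings have mass at most $C\eps$. The face $\{t=0\}$ of $Q$ contributes the same current for each $j$, hence a multiple of $p$. The other faces contribute nothing in $\bB_1$. This proves (iv).
\end{proof}

\subsection{Proofs of Theorems \ref{t:odd} and \ref{t:any}}

\begin{lemma}\label{l:limit}
Let $T^i\to\bC$ as in (F1), with $0\in\spt T^i$. Suppose that $\|\bC\|$ is a cone invariant along an $(m-1)$-dimensional subspace, and that it is not a plane of multiplicity $p/2$. Then $0\notin\mathcal S(T^i)$ for infinitely many $i$.
\end{lemma}

\begin{proof}
If $\bC$ is not flat, let $\bS$ be the book of Proposition \ref{p:cones}, with its pages numbered as in Lemma \ref{l:converge}. By that lemma and the mass bound, the excess $\bE(\bS,0,\frac12)$ of $T^i$ tends to zero along a subsequence. Theorem \ref{t:eps} applies to $T^i_{0,1/16}$.

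Otherwise $\bC=\kappa\cur P$ with $\kappa<p/2$. By Lemma \ref{l:converge}, along a subsequence some sheet of $T^i$ vanishes in $\bB_{1/2}$, and the other sheets lie in a vanishing neighborhood of $P$. By \eqref{e:sheets} and (F3), the sheets through $0$ are $C^{1,1/2}$ graphs near $0$. They coincide there by Lemma \ref{l:touch}, so $0$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:odd}]
For odd $p$ no plane has multiplicity $p/2$. By (F1) and Lemma \ref{l:limit}, there is then $\eta=\eta(m,n,p)>0$ with the following property: if $r\bA\le\eta$ and $\bB_r(q)\subset\bB$ is $(m-1,\eta)$-symmetric for $\|T\|$, then $q\notin\mathcal S$. Rescale around any point of $\spt T\cap\Omega$ so that $\bB=\bB_2$ and $\bA\le\eta$. Then $\mathcal S\cap\bB_1$ is contained in the set of (F4) with $k=m-2$. For $m=1$ the same property shows that $\mathcal S$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:any}]
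If a tangent cone as in the statement exists, apply Lemma \ref{l:limit} to a blow-up sequence converging to it.

Conversely, let $q\in\sing T\setminus\mathcal S$. The tangent cone at $q$ consists of the tangent half-planes of the $M_i$, and it is invariant along their common boundary. The $M_i$ are disjoint, so two of them with the same tangent half-plane would be ordered graphs. Hence these half-planes are distinct, by Lemma \ref{l:hopf}. If the cone were flat, there would be just two components, each of multiplicity $p/2$. By stationarity, their tangent half-planes would be opposite at every point of the common boundary. Then $T=\frac p2(\cur{M_1}-\cur{M_2})$ $\modp$ would be regular at $q$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Let $q=0$, and let $\bS$ be the book of $\bC_0$ given by Proposition \ref{p:cones}. Constants may now depend on $\bC_0$.

\emph{Step one: the structure near the origin.} Fix a small $\bar\eps>0$. By compactness and Lemma \ref{l:converge}, if $\eta$ is small we can number the pages so that $\bE(\bS,0,\frac12)\le\bar\eps^2$. Theorem \ref{t:eps} applies to $T_{0,1/16}$ and gives maps $\Xi_j$. By its part (i),
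\begin{equation}\label{e:fiber}
\Xi_j(t,y)=\Xi_j(0,y)+tv_j+O(\bar\eps t).
\end{equation}
So sheets with $v_j\ne v_k$ meet only in $Z$, and outside $Z$ the density is less than $p/2$. Thus $0\in Z$.

\emph{Step two: comparison of the two excesses.} Fix $|y|\le\frac12$, and let $g:=|\Xi_j(0,y)-y|\le C\bar\eps$. We choose a large $K=K(\bC_0)$, and then $\bar\eps$ small in terms of $K$. By \eqref{e:fiber}, for $t\ge Kg$ the page closest to $\Xi_j(t,y)$ is $\bH_j$. For $t\le Kg$ we have $d_j(\Xi_j(t,y))\le Cg$. As $\op(\bS)>0$, there is $k$ such that $\Xi_k(0,y)$ has distance at least $cg$ from the plane of $\bH_k$. By \eqref{e:fiber}, $d_k(\Xi_k(t,y))\ge cg/2$ for $Kg\le t\le2Kg$. Hence
\[
\int_0^{Kg}d_j^2(\Xi_j(t,y))\,dt\le Cg^3\le C\int_{Kg}^{2Kg}\dist^2(\Xi_k(t,y),\spt\bC_0)\,dt .
\]
Adding the range $Kg\le t\le\frac12$ and integrating in $y$, we obtain for the original current
\[
\bE(\bS,0,r_1)\le C(\bE_0+\bA)=:\eps^2,\qquad r_1:=\tfrac1{64}.
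\]
If this bound is zero, we use an arbitrarily small positive $\eps$ below.

\emph{Step three: small radii.} Corollary \ref{c:iterate} gives a book $\bS_*$ with $\mathbf d_{0,r_1}(\bS,\bS_*)\le C\eps$ and $\bE(\bS_*,0,r)\le C\eps^2r^{1/2}$ for $r\le r_1$. The sheets are $C^1$ up to $Z$, so the tangent cone $\bC$ at $0$ is unique. It is the sum of the pages of $\bS_*$, and its spine has dimension $m-1$. This proves \eqref{e:main1} for $r\le r_1$. Theorem \ref{t:eps}(iv), applied to $T_{0,r}$ and $\bS_*$, proves \eqref{e:main2} for $r\le r_2:=r_1/8$.

\emph{Step four: large radii.} In $\bB_1$ we have $\dist(\cdot,\spt\bC)\le\dist(\cdot,\spt\bC_0)+C\eps$, which gives \eqref{e:main1} for $r\ge r_1$. By Lemma \ref{l:flat} and scaling, $\Fl_{\bB_1}(T_{0,r}-\bC_0)\le C\eps$ for $r_2\le r\le1$. Comparing this with \eqref{e:main2} at $r=r_2$ gives $\Fl_{\bB_1}(\bC-\bC_0)\le C\eps$. Then \eqref{e:main2} follows for $r\ge r_2$.\qed

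\appendix

\section{A maximum principle}

The metric of $\Sigma$ is only $C^1$, so the usual linearization of the minimal surface equation is not available. We include a proof of the statement we need. Let $0\in\Sigma$, and parametrize $\Sigma$ over $T_0\Sigma=\R^m\times\R$ by $F(x,s)=(x,s,\Psi(x,s))$.

\begin{lemma}\label{l:hopf}
Let $D\subset\R^m$ be a domain which either contains $0$ or has $C^1$ boundary through $0$. Let $u_1\ge u_2$ belong to $C^{1,\alpha}(\overline D)$, with $u_i(0)=0$ and $Du_i(0)=0$. If the surfaces $X_i(x)=F(x,u_i(x))$, $x\in D$, are stationary in $\Sigma$, then $u_1=u_2$ near $0$.
\end{lemma}

\begin{proof}
We work near $0$. Let $w=u_1-u_2$, $J(P)=\sqrt{\det P^TP}$, and $\xi_i=\partial_sF(x,u_i)\in T_{X_i}\Sigma$. The fields $\xi_i$ are $C^1$. Since $DF$ is Lipschitz,
\[
|\xi_1-\xi_2|\le Cw,\qquad DX_1-DX_2=\xi_1\otimes Dw+O(w).
\]
The mean curvature vectors $H_i$ are bounded and normal to $\Sigma$, so $H_1\cdot\xi_1=0$ and $|H_2\cdot\xi_1|\le Cw$. Test the identities $\int DJ(DX_i):DY=-\int J(DX_i)\,H_i\cdot Y$ with the same field $Y=\varphi\xi_1$, where $\varphi\in C_c^1(D)$, and subtract. The result is
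\[
\int(A\,Dw+bw)\cdot D\varphi+(c\cdot Dw+dw)\varphi=0,
\]
with $b,c,d$ bounded. The matrix $A$ is obtained by evaluating $\int_0^1D^2J\big((1-s)DX_2+sDX_1\big)\,ds$ on tensors $\xi_1\otimes\cdot\,$. It is continuous on $\overline D$, and $A(0)=\mathrm{Id}$. By Harnack's inequality \cite[Theorem 8.20]{GT}, near $0$ either $w\equiv0$ or $w>0$ in $D$. This settles the case $0\in D$.

Suppose that $0\in\partial D$, with inner normal $e$, and that $w>0$. By Harnack's inequality and interior estimates, as $r\to0$ the functions $w(r\,\cdot)/w(re)$ subconverge locally uniformly to positive harmonic functions $h$ on the half-space $\{x\cdot e>0\}$, with $h(e)=1$. By the Poisson representation of such functions, $h(te)/t$ is nonincreasing, so $h(e/2)\ge\frac12$. Hence $w(re/2)\ge2^{-1-\alpha/2}w(re)$ for all small $r$. Iterating, $w(re)\ge c'r^{1+\alpha/2}$ along a sequence $r\to0$, for some $c'>0$. This contradicts $w(x)\le C|x|^{1+\alpha}$.
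\end{proof}

\section{The flat distance at the outer scale}

\begin{lemma}\label{l:flat}
Under the assumptions of Theorem \ref{t:main}, with $q=0$ and $\eta$ small, we have $\Fl_{\bB_1}(T-\bC_0)\le C(\bE_0^{1/2}+\bA)$.
\end{lemma}

\begin{proof}
Let $\pi=T_0\Sigma$. For $X\in\Sigma\cap\overline\bB_1$ and $0\le s\le1$, let $\Phi_s(X)$ be the positive multiple of $X-s\,\bp_{\pi^\perp}X$ which has length $|X|$. This homotopy preserves spheres and has speed at most $C\bA$. The map $\Phi=\Phi_1$ is bi-Lipschitz from $\Sigma\cap\bB_1$ onto $\pi\cap\bB_1$. Apply the homotopy formula to the cycle $\partial\cur{f\mathbf 1_{\bB_1}}$, whose part on $\partial\bB_1$ stays there. With $\tilde f=f\circ\Phi^{-1}$ we get $\Fl_{\bB_1}(T-\partial\cur{\tilde f})\le C\bA$.

The components $D$ of $(\pi\cap\bB_1)\setminus\spt\bC_0$ are convex, because the book of $\bC_0$ has positive opening. By compactness and Lemma \ref{l:converge}, for small $\eta$ there is a phase function $f_0$ of $\bC_0$ which equals $\tilde f$ on a fixed ball in each $D$. Let $g=\mathbf 1_{\{\tilde f\ne f_0\}}$, so that $|Dg|\le C\,\Phi_\sharp\|T\|$ in $D$.

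On each ray from the center of the fixed ball, $g$ vanishes at the start. Hence $\int_0^\ell g\le\int_0^\ell(\ell-s)\,d|g'|(s)$, where $\ell$ is the length of the ray inside $D$. By convexity $\ell-s\le C\dist(\cdot,\partial D)$. Integrating over the rays,
\[
\int_Dg\le C\int_D\dist(\cdot,\partial D)\,d|Dg|\le C\int_{\bB_1}\dist(\Phi(X),\spt\bC_0)\,d\|T\|(X)\le C(\bE_0^{1/2}+\bA).
\]
Finally $\Fl_{\bB_1}(\partial\cur{\tilde f}-\bC_0)\le p\int g$.
\end{proof}

\end{document}
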